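\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\aS}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sym}{\operatorname{sym}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{On geometric complexity theory: Multiplicity obstructions for the Chow variety begin at border Waring rank $\sqrt n$}
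\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Geometric complexity theory seeks to separate group varieties by comparing multiplicities in their coordinate rings. D\"orfler, Ikenmeyer and Panova did this for the Chow variety of products of $n$ linear forms and the variety of degree $n$ forms of border Waring rank at most $k$. They gave a multiplicity obstruction for $k=n+1$, and for $k=4$ in two computer-verified cases.

We determine asymptotically the least $k$ for which a multiplicity obstruction exists. Their partition is an obstruction exactly when $k(k-1)>n$. No partition in any degree does substantially better: the least $k$ is $\Theta(\sqrt n)$ uniformly in the number $m\geq3$ of variables, and it is $(1+o(1))\sqrt n$ for every fixed $m$. Below this threshold multiplicities cannot detect the separation, although it holds for all $k\geq 3$.
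\end{abstract}

\section{Introduction}
Mulmuley and Sohoni \cite{gct1,gct2} proposed to prove complexity lower bounds by showing that one group variety is not contained in another. The certificate is an irreducible representation that has larger multiplicity in the coordinate ring of the first variety than in that of the second. The special case in which the second multiplicity is zero, an \emph{occurrence obstruction}, cannot separate the padded permanent from the determinant \cite{IP,BIP}. This directed attention to general \emph{multiplicity obstructions}.

D\"orfler, Ikenmeyer and Panova \cite{DIP} tested them on sums of $k$ powers versus products of $n$ linear forms. They found a multiplicity obstruction for $k=n+1$ and all $n\geq 2$. For $n=6$ in three variables and $n=7$ in four variables they lowered $k$ to $4$ by computer, and verified that no occurrence obstruction exists there. Ikenmeyer and Kandasamy \cite{IK} later derived obstructions from symmetry groups when $k=n=m\geq4$ is even, where $m$ is the number of variables. The separation itself is elementary for every $k\geq3$, so one would like to know how small $k$ can be before multiplicities stop seeing it. We show that the answer is about $\sqrt n$, see Theorem~\ref{thm:main}. The main work is to exclude obstructions of all types and all degrees below this value.

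We use the recent quadratic bound for the Foulkes--Howe map \cite{OAI}, together with its proof, and a theorem of Raicu, Sam, Weyman and Yang \cite{RSWY} on powers of binary forms. No computer calculations are needed.

\section{Representation theoretic obstructions}
Let $V=\IC^m$ and identify $\IA_m^n=\Sym^nV$ with the forms of degree $n$ in $x_1,\dots,x_m$. We compare the $\GL_m$-varieties
\[
\Ch_m^n=\{\ell_1\cdots\ell_n\mid \ell_i\in V\},\qquad
\Pow_{m,k}^n=\overline{\{\ell_1^n+\dots+\ell_k^n\mid \ell_i\in V\}}.
\]
For $k\leq2$ we have $\Pow_{m,k}^n\subseteq\Ch_m^n$. For $m,k\geq 3$ and $n\geq2$ this fails, because $x_1^n+x_2^n+x_3^n$ is irreducible.

Let $\{\la\}$ be the irreducible representation of type $\la$. As is customary, we label a constituent of a coordinate ring by the type of its dual. For a partition $\la$ of $dn$ with at most $m$ rows we write
\[
a_\la(d[n]),\qquad c_\la(d,n),\qquad p_\la(d,n,k)
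\]
for its multiplicities in $\IC[\IA_m^n]_d$, $\IC[\Ch_m^n]_d$ and $\IC[\Pow_{m,k}^n]_d$. These numbers do not depend on $m$. The first is the plethysm coefficient, and it bounds the other two. The third vanishes if $\la$ has more than $k$ rows. We call $\la$ a \emph{multiplicity obstruction} if $c_\la(d,n)<p_\la(d,n,k)$, and an \emph{occurrence obstruction} if moreover $c_\la(d,n)=0$. By Schur's lemma, an obstruction proves $\Pow_{m,k}^n\not\subseteq\Ch_m^n$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $m\geq3$ and $n\geq2$.

\noindent\textup{(1)} The partition $(n^2-2,n,2)$, in degree $d=n+1$, is a multiplicity obstruction if and only if $k(k-1)>n$.

\noindent\textup{(2)} There is an absolute constant $C$ such that, if $n\geq Ck^2$, then $p_\la(d,n,k)\leq c_\la(d,n)$ for all $d$ and $\la$.

\noindent\textup{(3)} For every $\eps>0$ there is $n_0(m,\eps)$ such that, if $n\geq n_0(m,\eps)$ and $k\leq(1-\eps)\sqrt n$, then $p_\la(d,n,k)\leq c_\la(d,n)$ for all $d$ and all $\la$ with at most $m$ rows.

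\noindent Hence the least $k$ that admits a multiplicity obstruction lies between $\sqrt{n/C}$ and $\sqrt n+2$ for all $m$, and it is $(1+o(1))\sqrt n$ for fixed $m$.
\end{theorem}

Part (1) replaces $k=n+1$ in \cite[Thm.~2.3(1)]{DIP} by the optimal value for that partition. It also explains the two computed cases: $k=4$ is this value exactly for $6\leq n\leq 11$. As a by-product of (2), the obstructions in (1) cannot be replaced by occurrence obstructions once $n\geq Cm^2$, see Corollary~\ref{cor:occ}.

\begin{remark}
It is natural to ask whether $k(k-1)>n$ is the exact criterion for the existence of any multiplicity obstruction. We do not prove this. Our argument needs a gap between $k$ and the degree $\sqrt n$, up to which we know that $\Ch_m^n$ has no equations. We have not optimized $C$ or $n_0$.
\end{remark}

\section{Proof of the main theorem}
We fix notation, prove part (1), and reduce parts (2) and (3) to two propositions that are proved in Sections~\ref{sec:uniform} and~\ref{sec:fixed}.

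Write $\bar\la$ for $\la$ without its first row. Throughout,
\[
N=|\bar\la|,\qquad \nu=(\la_3,\la_4,\dots),\qquad q=|\nu|.
\]
A column is \emph{short} if it has one box and \emph{long} otherwise. The sum of partitions is the union of their columns. Let $\dim_j(\theta)$ be the dimension of $\{\theta\}$ for $\GL_j$, and let $K_{\theta,\beta}$ be the Kostka number. Put $K_E(\theta)=\max_{\beta\in\IN^E}K_{\theta,\beta}$. The maximum is attained when $\beta$ is \emph{balanced}, that is, when its entries differ by at most one. We use the following standard facts freely.
\begin{itemize}
\item $\dim_j(\theta+\rho)\leq\dim_j(\theta)\dim_j(\rho)$ and $\dim_j(\bar\theta)\leq\dim_{j+1}(\theta)$.
\item If $\rho$ has at most $k$ rows, $|\gamma|=|\rho|$ and all $\gamma_i\leq|\rho|/k$, then $K_{\rho,\gamma}>0$.
\item If $K_{\rho,\gamma}>0$, then $K_{\theta+\rho,\beta+\gamma}\geq K_{\theta,\beta}$.
\end{itemize}

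A degree $d$ polynomial $T$ on $\IA_m^n$ corresponds by polarization to a symmetric polynomial $f(v_1,\dots,v_d)$ of degree $n$ in each $v_i\in V$, via
\begin{equation}\label{eq:eval}
T\Big(\sum_iw_iv_i^n\Big)=\sum_{i_1,\dots,i_d}w_{i_1}\cdots w_{i_d}\,f(v_{i_1},\dots,v_{i_d}).
\end{equation}
Let $[i_1\dots i_s]$ be the top $s\times s$ minor of $(v_{i_1},\dots,v_{i_s})$. Let $R_{\theta,\beta}$ be the span of the products of multidegree $\beta$ that have one such minor of size $s$ for each column of $\theta$ of length $s$. It has dimension $K_{\theta,\beta}$. The highest weight vectors of type $\la$ are the symmetric elements of $R_{\la,(n,\dots,n)}$. We write $\sym$ for the sum over all permutations of $v_1,\dots,v_d$.

We often put $v_i=(1,y_i,z_i)$ with $y_i\in\IC$ and $z_i\in\IC^{m-2}$. Let $\cS$ be the ring of symmetric polynomials in the $d$ points $(y_i,z_i)$. Let $U$ be the group of maps $(y,z)\mapsto(y+u,z+u'+u''y)$. Let $H(r,\nu)\subseteq\cS^U$ consist of the $\GL_{m-2}$-highest weight vectors of type $\nu$ and $y$-degree $r$. Then the highest weight vectors of type $\la$ are the elements of $H(\la_2,\nu)$ that have degree at most $n$ in each point.

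Let $e_{a,\gamma}$ be the coefficient of $x_1^{n-a-|\gamma|}x_2^a(x_3,\dots,x_m)^\gamma$. It has $y$-degree $a$ and $z$-degree $|\gamma|$. On $\sum_iw_iv_i^n$ it is a constant multiple of the moment $\sum_iw_iy_i^az_i^\gamma$.

Multiplying highest weight vectors in the domain $\IC[\Ch_m^n]$ shows that
\begin{equation}\label{eq:semi}
c_{\la+\mu}(d+d',n)\geq c_\la(d,n)\quad\text{if }c_\mu(d',n)>0.
\end{equation}
As functions of $\ell_1,\dots,\ell_n$, the elements of $\IC[\Ch_m^n]_d$ are spanned by the products $\prod_{i\leq d,\,j\leq n}\xi_i(\ell_j)$ with $\xi_i\in V^*$. Exchanging the roles of the $\xi_i$ and the $\ell_j$ gives the well-known symmetry
\begin{equation}\label{eq:symm}
c_\la(d,n)=c_\la(n,d).
\end{equation}

\subsection*{The obstruction}
The next proof uses vanishing along diagonals in the manner of Feigin and Stoyanovsky \cite{FS}.

\begin{proposition}\label{pro:weight}
Let $m=3$. If a nonzero homogeneous $T$ of $y$-degree $r$ and $z$-degree $2$ vanishes on $\Pow_{3,k}^n$, then $r\geq k(k-1)$.
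\end{proposition}
\begin{proof}
Let $j>k$ be minimal such that $G=T(\sum_{i\leq j}w_iv_i^n)$ is a nonzero polynomial in $w,y,z$. By minimality, $G$ vanishes on each diagonal $v_a=v_b$. On this diagonal the gradients of $G$ in $(y_a,z_a)$ and in $(y_b,z_b)$ are $w_ah$ and $w_bh$ for one vector $h$. Their sum is a derivative along the diagonal, so $h=0$. Thus $G$ vanishes there to second order. In particular, at $y_a=y_b$ the polynomial $G$ is divisible by $(z_a-z_b)^2$, and $\partial G/\partial y_a$ is divisible by $z_a-z_b$.

Write $G=\sum_{i\leq i'}G_{ii'}z_iz_{i'}$. It follows that $(y_a-y_b)^2$ divides $G_{ii'}$ whenever $a,b\notin\{i,i'\}$. If $G_{11}\neq0$, this gives $r\geq(j-1)(j-2)$. Otherwise all $G_{ii}$ vanish by symmetry, and $G_{12}\neq0$. Then $G$ vanishes at $y_a=y_b$ for all $a\neq b$, so
\[
r\geq 2\tbinom{j-2}{2}+2(j-2)=(j-1)(j-2).
\]
In both cases $r\geq k(k-1)$.
\end{proof}

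\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
We may take $m=3$. Let $\la=(n^2-2,n,2)$ and $d=n+1$. By \cite[Thm.~2.3(1)]{DIP} we have $c_\la(d,n)<p_\la(d,n,n+1)\leq a_\la(d[n])$. If $k(k-1)>n$, then Proposition~\ref{pro:weight} gives $p_\la(d,n,k)=a_\la(d[n])$, so $\la$ is an obstruction.

Now let $k(k-1)\leq n$. There is no obstruction for $k\leq 2$, so assume $k\geq3$. We show $p_\la(d,n,k)\leq a_\la(d[n])-1\leq c_\la(d,n)$.

For a $(k+1)$-subset $I$ of $\{1,\dots,d\}$ let $\Delta_I=\det(1,y_i,\dots,y_i^{k-1},z_i)_{i\in I}$. Let $\Delta'_I$ arise by replacing $z_i$ with $(y_i-\bar y)z_i$, where $\bar y$ is the mean of $y_1,\dots,y_d$. Put $t=n-k(k-1)$ and
\[
f=\sum_I\Delta_I\Delta'_I\quad\text{if }t=1,\qquad f=\sum_i(y_i-\bar y)^t\cdot\sum_I\Delta_I^2\quad\text{otherwise}.
\]
Then $f\in H(n,(2))$, and its degree in each point is at most $2(k-1)+t\leq n$. The sum over $I$ is nonzero at a generic tuple with exactly $k+1$ distinct points, and it vanishes if there are at most $k$. By \eqref{eq:eval}, $f$ gives a nonzero equation of $\Pow_{3,k}^n$. This proves the first inequality.

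For the second, put $e_{0,0}=1$. On $\Ch_3^n$ the $e_{a,b}$ are the elementary multisymmetric functions of $n$ points in the plane. In infinitely many points they are algebraically independent. In bidegree $(n,2)$, the multisymmetric functions that vanish on $n$ points are spanned by the four monomial symmetric functions with more than $n$ parts. This space contains $e_{n,2}$, $e_{1,0}e_{n-1,2}$ and $e_{0,1}e_{n,1}$. No nontrivial combination of these three is a polynomial in the $e_{a,b}$ with $a+b\leq n$. So $\Ch_3^n$ has at most one equation of this bidegree and of degree $d$, up to scaling.
\end{proof}

\subsection*{Where the Chow variety has full multiplicity}
For $a=1$ the next lemma is contained in the main theorem of \cite{OAI}. The proof is the one given there, with the factorization of binary forms replaced by \cite[Thm.~1.4]{RSWY}. That theorem includes the statement below for $\dim V=2$ and $j=b$.

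\begin{lemma}\label{lem:howe}
Let $a,b\geq1$ and $j\geq b^2$. Every symmetric polynomial in $t_1,\dots,t_b\in V$ of degree $ja$ in each $t_i$ equals $T((t_1\cdots t_b)^a)$ for some homogeneous $T$ of degree $j$ on $\Sym^{ab}V$. Equivalently, a symmetric $b$-linear form $\Theta$ on $\Sym^{ja}V^*$ is zero if $\Theta(Q^a,\dots,Q^a)=0$ for all products $Q$ of $j$ vectors.
\end{lemma}
\begin{proof}
The two statements are dual, since the polynomials in question are spanned by the $\prod_iQ(t_i)^a$. We prove the second by induction on $b$. The case $b=1$ is clear. Recall from $\mathfrak{sl}_2$-theory that the operator $\partial_{u,x}=\sum_iu_i\,\partial/\partial x_i$ is injective on polynomials whose degree in the vector $x$ exceeds their degree in the vector $u$.

Let $r=j-b\geq b(b-1)$ and $Q=\ell_1\cdots\ell_r$. Apply the binary case to the form $\Theta(Q^aF_1,\dots,Q^aF_b)$, where the $F_i$ are forms of degree $ab$ in two vectors $x,t$. This gives $\Theta(Q^ax^{ab},Q^at^{ab},\dots,Q^at^{ab})=0$. Up to a nonzero factor, the left side arises from
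\[
G=\Theta(x^{ja},Q^at^{ab},\dots,Q^at^{ab})
\]
by applying $\prod_i\partial_{\ell_i,x}^a$. Before each step the degree in $x$ exceeds $ab$, and the degree in the current $\ell_i$ is less than $ab$. So $G=0$.

By induction, $\Theta(x^{ja},t^{ab}x_2^{ra},\dots,t^{ab}x_b^{ra})=0$ for all vectors $x_2,\dots,x_b$. This arises from $\Theta(x^{ja},x_2^{ja},\dots,x_b^{ja})$ by applying $\prod_i\partial_{t,x_i}^{ab}$. Before each step the degree in the current $x_i$ exceeds $ra$, and the degree in $t$ is less than $ab(b-1)\leq ra$. Hence $\Theta=0$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $T\neq0$ be homogeneous of $z$-degree $q\leq n$. If $T$ involves only coefficients $e_{a,\gamma}$ with $a\leq n-q$, then $T$ does not vanish on $\Ch_m^n$.
\end{lemma}
\begin{proof}
Evaluate $T$ at the product of $n$ vectors $(1,\eta_j,\zeta_j)$. Newton's identities give an invertible change of variables between the $e_{a,\gamma}$ and the power sums $\pi_{a,\gamma}=\sum_j\eta_j^a\zeta_j^\gamma$, for $a\leq n-q$, $|\gamma|\leq q$ and $(a,\gamma)\neq0$. So $T=\sum_\Pi T_\Pi(\pi_{1,0},\dots,\pi_{n-q,0})\,\Pi$, where not all $T_\Pi$ are zero and $\Pi$ runs over distinct products of at most $q$ power sums with $\gamma\neq0$.

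Put $\zeta_j=0$ for $j>q$. Then the $\Pi$ depend only on the first $q$ points. They are linearly independent, being triangular with respect to the monomial symmetric functions with at most $q$ parts. For any choice of these $q$ points, the remaining $n-q$ numbers $\eta_j$ can give $\pi_{1,0},\dots,\pi_{n-q,0}$ arbitrary values. So $T$ takes a nonzero value.
\end{proof}

\begin{corollary}\label{cor:full}
We have $c_\la(d,n)=a_\la(d[n])$ if $n\geq d^2$, or $N\leq n$, or $q=0$.
\end{corollary}
\begin{proof}
For the first case use the second statement of Lemma~\ref{lem:howe} with $a=1$, $b=d$ and $j=n$. In the other cases Lemma~\ref{lem:low} applies to every highest weight vector, since $\la_2=N-q$.
\end{proof}

\subsection*{No multiplicity obstructions}
Let $P_k(r)$ be the number of $u\in\IN^k$ with $\sum_i iu_i\leq r$. Comparison with the volume of a simplex gives
\begin{equation}\label{eq:P}
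P_k(r)\leq (r+k^2)^k/k!^2\leq\big(\mathrm e^2(1+r/k^2)\big)^k.
\end{equation}

\begin{lemma}\label{lem:pow}
We have
\[
p_\la(d,n,k)\leq P_k(\la_2)\tbinom{d+k}{k}\dim_k(\nu)
\quad\text{and}\quad
p_\la(d,n,k)\leq\Phi_k(\la):=P_k(N)^2\tbinom{q+k}{k}\dim_k(\nu).
\]
\end{lemma}
\begin{proof}
We bound the dimension of the space of polynomials $G=T(\sum_{i\leq k}w_iv_i^n)$, where $T$ is a highest weight vector. Each $G$ is $\aS_k$-invariant. In $z$ it is a highest weight vector of type $\nu$, and those form a space $Z$ of dimension $\dim_k(\nu)$. The ring $\IC[y]$ is the tensor product of $\IC[y]^{\aS_k}$ with a graded copy of the regular representation. Therefore $\dim(\IC[y]_{\leq r}\otimes W)^{\aS_k}\leq P_k(r)\dim W$ for every $\aS_k$-module $W$. Taking $W=\IC[w]_d\otimes Z$ gives the first bound.

By homogeneity, $G$ is determined by its restriction to $\sum_iw_i=1$. Each monomial of $T$ has at most $q$ factors $e_{a,\gamma}$ with $\gamma\neq0$. The other factors are multiples of moments $u_a=\sum_iw_iy_i^a$, and these are combinations of $u_0=1,u_1,\dots,u_{k-1}$ with coefficients in $\IC[y]$. So the restriction of $G$ lies in an equivariant image of
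\[
\IC[u_1,\dots,u_{k-1}]_{\leq\la_2}\otimes\IC[y]_{\leq\la_2}\otimes\IC[w]_{\leq q}\otimes Z,
\]
where $u_a$ has degree $a$. Taking $\aS_k$-invariants gives the second bound.
\end{proof}

\begin{proposition}\label{pro:uniform}
There is an absolute constant $C$ with the following property. Let $\la\vdash dn$ have at most $k$ rows, and suppose that
\[
\min(d,n)\geq\sqrt C\,k,\qquad\max(d,n)\geq Ck^2,\qquad N\geq Ck^2.
\]
Then $c_\la(d,n)\geq\Phi_k(\la)\geq1$.
\end{proposition}

\begin{proposition}\label{pro:fixed}
Fix $m\geq3$ and $0<\eps<1/2$. Let $n$ be sufficiently large and $k=\lfloor(1-\eps)\sqrt n\rfloor$. If $d>\sqrt n$ and $\la\vdash dn$ has at most $m$ rows and $N>n$, then $p_\la(d,n,k)\leq c_\la(d,n)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)} and \textup{(3)}]
By Corollary~\ref{cor:full} we may assume $d>\sqrt n$ and $N>n$. We may also assume that $\la$ has at most $k$ rows. Then (2) follows from Lemma~\ref{lem:pow} and Proposition~\ref{pro:uniform}. Part (3) follows from Proposition~\ref{pro:fixed}, because $p_\la(d,n,k)$ is nondecreasing in $k$.
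\end{proof}

Corollary~\ref{cor:full} and Proposition~\ref{pro:uniform} with $k=m$ also give the following.
\begin{corollary}\label{cor:occ}
If $n\geq Cm^2$ and $\la$ has at most $m$ rows, then $a_\la(d[n])>0$ implies $c_\la(d,n)>0$. So there is no occurrence obstruction for any $k$.
\end{corollary}

\section{Plethysm inequalities}
We prove three lower bounds for plethysm coefficients in terms of Kostka numbers. The first is for partitions with a long first row, and the second is for partitions with many long columns.

\begin{lemma}\label{lem:affine}
Let $k\geq2$, let $D\geq2k$ be even, and let $d\geq5D$. Let $\mu\vdash dn$ have at most $k$ rows and $|\bar\mu|\leq Dn/2$. If $\bar\mu=\theta+\rho$ with $r=|\rho|\geq4D^2$, then
\[
a_\mu(d[n])\geq K_D(\theta)\,\big(r/(2D^2)\big)^{D/2}.
\]
\end{lemma}
\begin{proof}
Let $b=\lfloor r/D\rfloor$. Choose $D/2$ distinct integers $u\in[1,b/2]$, list the numbers $b\pm u$ in decreasing order, and add $1$ to the first $r-bD$ of them. This produces at least $(r/(2D^2))^{D/2}$ strictly decreasing vectors $\gamma\in\IN^D$ with sum $r$. Each has $\gamma_1\leq2r/D\leq r/k$, so $K_{\rho,\gamma}>0$. Let $\beta\in\IN^D$ be balanced and nonincreasing with sum $|\theta|$. Then $\delta=\beta+\gamma$ is strictly decreasing, $K_{\bar\mu,\delta}\geq K_D(\theta)$, and
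\[
\frac{|\bar\mu|}{4D}+1<\delta_D\leq\delta_1\leq\frac{2|\bar\mu|}{D}\leq n.
\]

Assign to each column of $\bar\mu$ a reference index $j>D$, as evenly as possible. As $d-D\geq4D$, each $j$ is used fewer than $\delta_D$ times. Take a basis of $R_{\bar\mu,\delta}$ consisting of products $g$ of minors in the points $\bar v_i=(y_i,z_i)$, $i\leq D$. In each minor subtract the reference point $\bar v_j$ from all its arguments. This turns $[i_1\dots i_s]$ into the minor $[j\,i_1\dots i_s]$ of the vectors $v_i=(1,\bar v_i)$. The resulting product $\tilde g$ has degree at most $n$ in each point, so $\sym\tilde g$ is a highest weight vector of type $\mu$.

Grade polynomials by their degrees in $\bar v_1,\dots,\bar v_d$. In $\tilde g$, a point $i\leq D$ has degree at most $\delta_i$, every other point has degree less than $\delta_D$, and the total degree is $|\delta|$. So the lexicographically largest multidegree that a permuted copy of $\tilde g$ can have is $(\delta,0,\dots,0)$. Only permutations that fix $1,\dots,D$ reach it, and the corresponding component of $\sym\tilde g$ is $(d-D)!\,g$. Hence the $\sym\tilde g$, for all $\gamma$ and all $g$, are linearly independent.
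\end{proof}

\begin{lemma}\label{lem:projective}
Let $k\geq2$, $d\geq4k$ and $n\geq112d^2$. Let $\mu=\theta+\rho\vdash dn$ have at most $k$ rows. Suppose that $|\theta|\leq dn/5$ and that $\rho$ has at least $14d^2$ long columns. Then $a_\mu(d[n])\geq K_{d-3}(\theta)/d!$.
\end{lemma}
\begin{proof}
Put $E=d-3\geq5$ and call the $d$ argument positions $1,\dots,E,1',2',3'$. We evaluate at permutations of the tuple $\mathbf v=(v_1,\dots,v_E,v_1,v_2,v_3)$. We first construct polynomials that tell these permutations apart.

Choose $6E^2$ disjoint pairs of long columns of $\rho$, the two columns in each pair having equal length. Choose $\binom E2$ further long columns. Fill the latter with entries from $\{1,\dots,E\}$ so that every two entries share a column, and let $g_0$ be the product of the minors. Then $g_0$ vanishes at all permutations of $\mathbf v$ except the tuples
\[
\omega\mathbf v=(v_{\sigma1},\dots,v_{\sigma E},v_{\tau1},v_{\tau2},v_{\tau3}),\qquad \omega=(\sigma,\tau)\in\aS_E\times\aS_3.
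\]
Each of these arises from eight permutations.

Assign $6E$ of the pairs to each $i\leq E$. For such a pair, of length $s$, fix a set $S\subseteq\{4,\dots,E\}\setminus\{i\}$ of size $s-2$. A \emph{test} for this pair is a polynomial
\[
\alpha\,[1'\,i\,S]\,[2'\,3'\,S]+\alpha'\,[2'\,i\,S]\,[1'\,3'\,S],\qquad\alpha,\alpha'\in\IC.
\]
Consider the products $g$ of $g_0$ with one test for each pair. They all have the same multidegree, with entries at most $13d^2\leq n/8$. Let $\Omega$ be the set of $\omega$ for which $\sigma(S)$ avoids $\{1,2,3\}$ for all chosen sets $S$. It contains the identity, and $g(\omega\mathbf v)=0$ for $\omega\notin\Omega$.

Specialize to $v_j=(1,y_j,y_j^2,\dots)$ with generic $y_j$, so that the minors are Vandermonde determinants. For $\omega\in\Omega$ we have $g_0(\omega\mathbf v)\neq0$, and a test takes a nonzero multiple of the value
\[
\alpha(y_{\tau1}-y_{\sigma i})(y_{\tau2}-y_{\tau3})+\alpha'(y_{\tau2}-y_{\sigma i})(y_{\tau1}-y_{\tau3}).
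\]
So it can be made to vanish precisely when the cross-ratio of $y_{\tau1},y_{\tau2},y_{\tau3},y_{\sigma i}$ has a prescribed value. For each $i$ this cross-ratio takes at most $6E$ values. The $E$ cross-ratios together determine $\omega$, because no nontrivial M\"obius transformation permutes $E\geq5$ generic points. Hence for each $\omega\in\Omega$ there is a product $g_\omega$ that is nonzero at $\omega\mathbf v$ and zero at $\omega'\mathbf v$ for all $\omega'\neq\omega$. It follows that the matrix $(g_\omega(\omega'\mathbf v))_{\omega,\omega'\in\Omega}$ is invertible for generic $v_1,\dots,v_E\in V$.

Let $\beta\in\IN^E$ be balanced with sum $|\theta|$, so that $\beta_i\leq3n/8$. For $h\in R_{\theta,\beta}$, each position lacks between $n/2$ and $n$ of the required degree $n$ in $g_\omega h$. The unused columns of $\rho$ therefore have at least $dn/2\geq2nk$ boxes. Identify $i'$ with $i$ for $i\leq3$. Then each entry is needed at most $2n$ times, so the unused columns have a semistandard filling with the missing content. Rename the appropriate number of entries $i$ as $i'$, and let $h_0$ be the product of the minors. We have $h_0(\mathbf v)\neq0$ for generic $v_i$.

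Each $\sym(g_\omega h_0h)$ is a highest weight vector of type $\mu$. If all of them vanish, then $\sum_{\omega'\in\Omega}g_\omega(\omega'\mathbf v)\,(h_0h)(\omega'\mathbf v)=0$ for all $\omega$. By invertibility $(h_0h)(\mathbf v)=0$, so $h=0$. Thus $K_E(\theta)\leq|\Omega|\,a_\mu(d[n])$, and $|\Omega|\leq d!$.
\end{proof}

The third bound is a quantitative form of the positivity of even partitions. The idea of using squares of real polynomials is due to B\"urgisser, Christandl and Ikenmeyer \cite{BCI}.

\begin{lemma}\label{lem:even}
If $\mu\vdash Dn$, then $a_{2\mu}(D[2n])\geq K_D(\mu)/D!$.
\end{lemma}
\begin{proof}
Let $R$ be the real form of $R_{\mu,(n,\dots,n)}$. Evaluation at all permutations of a real tuple $\mathbf v$ is a linear map $R\to\mathbb R^{D!}$. Choose $g_1,\dots,g_t\in R$, with $t\leq D!$, whose images span the image of this map for generic $\mathbf v$. Suppose $h\in R$ has $\sym(g_ih)=0$ for all $i$. Then the image of $h$ is orthogonal to itself for generic $\mathbf v$, so $h=0$. Hence $\dim R\leq t\,a_{2\mu}(D[2n])$.
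\end{proof}

It remains to estimate Kostka numbers. For a partition $\theta$ with at most $j$ rows and $j<E$, the hook content formula gives
\begin{equation}\label{eq:ratio}
\frac{\dim_{j+1}(\theta)}{\dim_j(\theta)}=\prod_{i\leq j}\Big(1+\frac{\theta_i}{j+1-i}\Big)\geq\prod_i\Big(1+\frac{\theta_i}{E}\Big).
\end{equation}
Counting weights gives
\begin{equation}\label{eq:weights}
K_E(\theta)\geq\dim_E(\theta)\big/\big(\mathrm e(1+|\theta|/E)\big)^E.
\end{equation}
Put $\phi_s(x)=s\log(1+x/s)$. This is nondecreasing in $s$.

\begin{lemma}\label{lem:kostka}
Let $\theta$ have at most $k$ rows, and let all its columns have length at least $s$. For $E\geq k+2$ and $x=|\theta|/E$ we have
\[
\log K_E(\theta)\geq\log\dim_{k+2}(\theta)+(E-k-2)\phi_s(x)-E\big(1+\log(1+x)\big).
\]
\end{lemma}
\begin{proof}
All $\theta_i$ are at most $|\theta|/s$. By concavity, $\sum_i\log(1+\theta_i/E)\geq\phi_s(x)$. Now apply \eqref{eq:ratio} for $k+2\leq j<E$, and then \eqref{eq:weights}.
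\end{proof}

\section{A uniform lower bound for the Chow variety}\label{sec:uniform}
We prove Proposition~\ref{pro:uniform}. As in \cite{IP,BIP}, we split $\la$ into blocks and use the semigroup property. Here one block must carry a large multiplicity.

Since $N>0$, we have $k\geq2$. By \eqref{eq:symm} we may assume $d\leq n$. Let $D=Ak$, where $A$ is a large even absolute constant, and let $C$ be large in terms of $A$. Then $d\geq5D$ and $n\geq112(11D)^2$. By Corollary~\ref{cor:full},
\[
c_\mu(d',n)=a_\mu(d'[n])\quad\text{for all $\mu$ and all }d'\leq11D.
\]
Implied constants in this section are independent of $A$ and $C$.

\subsection*{The case $N\leq Dn/2$}
Let $\mu=(5Dn-N,\bar\la)$. By \eqref{eq:semi} we have $c_\la(d,n)\geq a_\mu(5D[n])$. Go through the long columns of $\bar\la$ from left to right, and collect them in $\theta$ as long as $|\theta|\leq N/2$. Put $\rho=\bar\la-\theta$. Let $s\geq2$ be the length of the last column of $\theta$, or $s=2$ if $\theta$ is empty. Write $x=|\theta|/D$ and $\phi=\phi_s(x)$.

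We have $\log(1+x)\leq\phi/2+1$ and $D-k-2\geq3D/4$. So Lemmas~\ref{lem:affine} and~\ref{lem:kostka} give
\begin{align}
\log c_\la(d,n)&\geq\log\dim_{k+2}(\theta)+\frac D4\phi-2D+\frac D2\log\frac{N}{4D^2}\notag\\
&\geq\log\dim_{k+2}(\theta)+\frac{Ak}4\Big(\phi+\log\frac N{k^2}\Big).\label{eq:caseI}
\end{align}
The last step uses $N/k^2\geq C$.

Now we bound $\Phi_k(\la)$. Either $\rho$ has one row and $q\leq|\theta|$, or $|\theta|\geq N/2-k\geq N/3$. In both cases $q/k\leq3Ax$, so
\[
\log\tbinom{q+k}k\leq k\,(1+\log(3A)+\phi).
\]
Next, $\nu=\bar\theta+\bar\rho$ gives $\dim_k(\nu)\leq\dim_{k+2}(\theta)\dim_k(\bar\rho)$. If $\bar\rho$ is not empty, then it has fewer than $s$ rows, and $x/s\geq N/(3Dk)\geq2$. In that case $s\leq\phi$ and
\[
\log\dim_k(\bar\rho)\leq\log\tbinom{q+sk}{sk}\leq sk\big(1+\log(1+3Ax/s)\big)\leq(2+\log(3A))\,k\phi.
\]
Together with \eqref{eq:P} this shows
\[
\log\Phi_k(\la)\leq\log\dim_{k+2}(\theta)+O(k\log A)\Big(\phi+\log\frac N{k^2}\Big).
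\]
For large $A$ this is at most the right side of \eqref{eq:caseI}.

\subsection*{The case $N>Dn/2$}
Let $\theta$ be an initial segment of the columns of $\la$ with $Dn/8\leq|\theta|\leq Dn/4$. Let $s$ be the length of its last column. Reserve $\theta$ and the next $n$ columns. All of these are long, since $Dn/4\geq kn$.

Say that a set of columns has \emph{degree} $j$ if it has $jn$ boxes. Among any $n$ integers, some nonempty subset has sum divisible by $n$. So we can split off sets of degree at most $k$ from the unreserved long columns until fewer than $n$ of them remain. Add those to the reserved columns, together with fewer than $n$ short columns, so that the number of boxes is divisible by $n$. This is possible because $n$ divides $|\la|$. The resulting set has degree at most $D/4+2k+1\leq D$. The remaining short columns form sets of degree one.

Merge all these sets into blocks with degrees in $[5D,11D]$. Each block $\kappa$ has $\bar\kappa=\emptyset$ or $|\bar\kappa|\geq n/2$, and its plethysm coefficient is positive. This is trivial if $\bar\kappa=\emptyset$. It follows from Lemma~\ref{lem:affine} if $n/2\leq|\bar\kappa|\leq Dn/2$. Otherwise $\kappa$ has at least $Dn/(2k)\geq n$ long columns, and it follows from Lemma~\ref{lem:projective}.

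Let $d_0$ be the degree of the block containing $\theta$, and put $E=d_0-3$. Lemma~\ref{lem:projective} and \eqref{eq:semi} give $c_\la(d,n)\geq K_E(\theta)/d_0!$. Here $x=|\theta|/E$ lies in $[n/88,n/16]$. For large $C$ we therefore have
\[
\mathrm e(1+x)\leq n,\qquad\log d_0!\leq0.6\,E\log n,\qquad\phi_s(x)\geq\max(1.9,\,s/2)\log n.
\]
Also $E\geq4Ak$ and $E-k-2\geq0.95E$. By Lemma~\ref{lem:kostka},
\[
\log c_\la(d,n)-\log\dim_{k+2}(\theta)\geq0.95E\phi_s(x)-1.6E\log n\geq0.1E\phi_s(x)\geq0.2\,Ask\log n.
\]
On the other hand, $\la-\theta$ has at most $s$ rows and $N<n^2$. Hence $\dim_k(\nu)\leq\dim_{k+2}(\theta)\,n^{2sk}$, and the other factors of $\Phi_k(\la)$ have product at most $n^{6k}$. So
\[
\log\Phi_k(\la)\leq\log\dim_{k+2}(\theta)+5sk\log n.
\]
For $A\geq25$ this proves Proposition~\ref{pro:uniform}.\qed

\section{A fixed number of variables}\label{sec:fixed}
We prove Proposition~\ref{pro:fixed} and keep its hypotheses. Implied constants may now depend on $m$ and $\eps$. The following observation moves multiplicity from one type to another at a small cost.

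\begin{lemma}\label{lem:transport}
Let a group act on an irreducible variety $Y$. Let $W,W',W''$ be irreducible representations, and let $B:W\otimes W'\to W''$ be nonzero and equivariant. Let $g_1,\dots,g_t:Y\to W'$ be equivariant morphisms whose values at some point form a basis. Then $f\mapsto(B(f\otimes g_i))_{i\leq t}$ is an injective linear map from equivariant morphisms $Y\to W$ to $t$-tuples of equivariant morphisms $Y\to W''$.
\end{lemma}
\begin{proof}
The $g_i$ form a basis on a dense open set. The vectors $w$ with $B(w\otimes W')=0$ form a proper subrepresentation of $W$, which is therefore zero.
\end{proof}

\subsection*{Few boxes below the first row}
Suppose that $q\leq n^{0.9}$ and $N\leq n^{1.4}$. Here we compare equations: we show that $\Pow_{m,k}^n$ has at least as many as $\Ch_m^n$. Put $r=\la_2$ and $\alpha(s,\nu')=\dim H(s,\nu')$. Let $M(s,\nu')$ be the multiplicity of the $\GL_{m-2}$-type $\nu'$ in the part of $\cS$ of $y$-degree $s$. It is nondecreasing in $s$. Multiplication by $\sum_i(y_i-\bar y)^j$ shows that $\alpha(s+j,\nu')\geq\alpha(s,\nu')$ for $j\geq2$.

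The sum of the squared Vandermonde determinants in $y$, over all $(k+1)$-subsets of the $d$ points, is a nonzero element of $H(k(k+1),\emptyset)$. It vanishes on tuples with at most $k$ distinct points, and so do its multiples. By \eqref{eq:eval},
\begin{equation}\label{eq:pA}
p_\la(d,n,k)\leq\alpha(r,\nu)-\alpha(r-k(k+1),\nu).
\end{equation}

Let $\cS'\subseteq\cS$ be spanned by the orbit sums of the monomials in which some $y_i$ has exponent greater than $n-q$. Let $X$ be the multiplicity of $\nu$ in its part of $y$-degree $r$. Project $H(r,\nu)$ to $\cS'$ along the other orbit sums. An element of the kernel has degree at most $n$ in each point and satisfies the hypothesis of Lemma~\ref{lem:low}. Hence
\begin{equation}\label{eq:cA}
c_\la(d,n)\geq\alpha(r,\nu)-X.
\end{equation}
It remains to show $X\leq\alpha(r-k(k+1),\nu)$. We do this in four steps.

\emph{Step 1.} The space $\cS'$ is the image under symmetrization of $\bigoplus_{a>n-q}y_1^a\,\IC[z_1]\otimes\cS_{d-1}$, where $\cS_{d-1}$ is the ring $\cS$ for the other $d-1$ points. That ring is a quotient of $\cS$. By Pieri's rule there is $\nu'\subseteq\nu$ with
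\[
X\leq n^{O(1)}M(N-n,\nu').
\]

\emph{Step 2.} Let $\pi(s)$ count the partitions of $s$ with parts at most $d$. This is nondecreasing and satisfies $s\pi(s)=\sum_{j\leq d}\sum_{i\geq1}j\,\pi(s-ij)$. Keeping the terms with $j\leq k$ and $ij\leq u$ gives
\[
\pi(s+u)\geq\frac{ku}{2(s+u)}\,\pi(s)\qquad(s\geq0,\ u\geq k).
\]
The ring $\cS$ is the tensor product of $\IC[y]^{\aS_d}$ with a graded $\GL_{m-2}$-module. So $M(\cdot,\nu')$ is a nonnegative combination of shifts of $\pi$, and it satisfies the same inequality. For $u=\lfloor n^{0.95}\rfloor$ and $s\leq2n^{1.4}$ the factor is at least $2$. Iterating $\lceil n^{0.03}\rceil$ times, we find $s_1\leq N-n+n^{0.99}$ with
\[
M(s_1,\nu')\geq2^{n^{0.03}}M(N-n,\nu').
\]

\emph{Step 3.} Choose a projection $\operatorname{pr}:\cS\to\cS^U$ that respects the $y$-degree and the action of $\GL_{m-2}$. Send $f\in\cS$ to the function $g\mapsto\operatorname{pr}(f\circ g)$ on $U$. This is injective, because the $U$-span of a nonzero $f$ contains a nonzero invariant. It embeds $\cS$ equivariantly in $\IC[u,u',u'']\otimes\cS^U$. Here $u'$ and $u''$ transform like $z$, and $u,u',u''$ have $y$-degrees $1,0,-1$. The relevant part of the first factor has dimension $n^{O(1)}$. So there are $s_2\leq s_1+q$ and $\nu''\subseteq\nu'$ with
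\[
M(s_1,\nu')\leq n^{O(1)}\alpha(s_2,\nu'').
\]

\emph{Step 4.} For $2\leq i\leq m-1$ define the $\IC^{m-2}$-valued polynomial
\[
\zeta_i=\sum_{|I|=i+1}\det(1,y_j,\dots,y_j^i)_{j\in I}\,\det(1,y_j,\dots,y_j^{i-1},z_j)_{j\in I},
\]
where the last determinant is taken for each coordinate of $z$. It is symmetric, $U$-invariant and $\GL_{m-2}$-equivariant. At $z_j=(y_j^2,\dots,y_j^{m-1})$ with distinct real $y_j$, the matrix $(\zeta_2,\dots,\zeta_{m-1})$ is triangular with positive diagonal. After multiplying by suitable sums $\sum_j(y_j-\bar y)^t$, we may assume that all $\zeta_i$ have the same $y$-degree $w=O(1)$. The matrix remains generically invertible.

Choose $\tau$ with $\{\nu\}\subseteq\{\nu''\}\otimes\{\tau\}$. Apply the Schur functor of $\tau$ to this matrix. Its columns are $n^{O(1)}$ equivariant maps to $\{\tau\}$ that generically form a basis. Lemma~\ref{lem:transport} gives
\[
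\alpha(s_2,\nu'')\leq n^{O(1)}\alpha(s_2+w|\tau|,\nu).
\]

Finally, $s_2+w|\tau|\leq r-n+O(n^{0.99})\leq r-k(k+1)-2$ for large $n$. The four steps give
\[
X\leq n^{O(1)}2^{-n^{0.03}}\alpha(r-k(k+1),\nu).
\]
By \eqref{eq:pA} and \eqref{eq:cA}, this proves Proposition~\ref{pro:fixed} in the present case.

\subsection*{Three estimates}
Let $L=m!\,\lceil2Cm^2\rceil$. A \emph{bundle} is a set of columns of equal length with $L$ boxes in total.

\begin{lemma}\label{lem:mono}
Let $\mu\vdash d'n'$, where $d'$ is a positive multiple of $L$, $d-d'\geq L$ and $n-n'\geq L$. Suppose that $\la-\mu$ is a partition with at least $mL$ boxes below its first row. Then $c_\la(d,n)\geq c_\mu(d',n')$.
\end{lemma}
\begin{proof}
Split $\la-\mu$ into bundles and fewer than $mL$ further boxes. At least one bundle consists of long columns; set it aside. Since $|\la-\mu|=d'(n-n')+(d-d')n$, the other bundles suffice to form a partition $\kappa\vdash d'(n-n')$. Let $\kappa'=\la-\mu-\kappa$. Each of $\kappa,\kappa'$ has either no boxes or at least $Cm^2$ boxes below its first row. Proposition~\ref{pro:uniform} with $k=m$ shows that $c_\kappa(d',n-n')$ and $c_{\kappa'}(d-d',n)$ are positive. Apply \eqref{eq:semi} twice, the first time in the variable $n$ by means of \eqref{eq:symm}.
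\end{proof}

Put $\Xi_D(\mu)=D^{-1}\prod_{i=2}^m(1+\mu_i/D)$. Let $\mu\vdash Dn'$ have at most $m\leq D$ rows, and let $n'\leq n$. By \eqref{eq:ratio} we have $\dim_D(\mu)\geq\prod_{i\leq m}(1+\mu_i/D)^{D-m}$. Since $\mu_1/D\geq n'/m$, Lemma~\ref{lem:even} and \eqref{eq:weights} give
\begin{equation}\label{eq:xi}
\log a_{2\mu}(D[2n'])\geq D\log\Xi_D(\mu)-O(D+\log n).
\end{equation}

The third estimate concerns rectangles, in degrees far beyond the range of Corollary~\ref{cor:full}.

\begin{lemma}\label{lem:rect}
For each $s\geq2$ there are $j\geq1$ and a multiple $J$ of $s$ with the following property. Let $D\geq1$, let $n'$ be a positive multiple of $J$, and let $\mu$ be the rectangle with $s$ rows and $(j+1)Dn'$ boxes. Then
\[
c_\mu((j+1)D,n')\geq\tbinom{n'+D}{D}\big/(Dn')^{O_s(1)}.
\]
\end{lemma}
\begin{proof}
Let $V=\IC^s$ and $G=\SL_s$, with center $Z$. Let $J$ be a large multiple of $s$ and let $P_0$ be a generic product of $J$ vectors. Then $P_0$ is stable \cite[Chs.~3--4]{MFK}, and only $Z$ preserves the line $\IC P_0$. Also $Z$ acts trivially on $\Sym^JV$. Choose a homogeneous invariant $h$ of positive degree with $h(P_0)\neq0$. The orbit $\IC^*GP_0\cong\IC^*\times G/Z$ is closed in the affine set $\{h\neq0\}$.

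For $w\in(\Sym^JV)^*$, the map $cgP_0\mapsto gw$ on this orbit is equivariant. By reductivity it extends to an equivariant map on $\{h\neq0\}$ that is homogeneous of degree zero. Let $w$ run through a basis and multiply by one high power of $h$. We obtain equivariant polynomial maps $\Sym^JV\to(\Sym^JV)^*$, of a common degree $j\geq J^2$, whose values at $P_0$ form a basis.

Let $n'=Ja$ and regard $(\Sym^JV)^*$ as the forms of degree $J$ on $V$. Products of $a$ of our maps take values in $(\Sym^{n'}V)^*$, and their values at $P_0$ span this space. On $P=t_1\cdots t_J$ they are symmetric of degree $ja$ in each $t_i$. By Lemma~\ref{lem:howe} and complete reducibility, each equals $\tilde g(P^a)$ for an equivariant map $\tilde g:\Sym^{n'}V\to(\Sym^{n'}V)^*$ of degree $j$. The values of the $\tilde g$ at $P_0^a\in\Ch_s^{n'}$ span $(\Sym^{n'}V)^*$.

The variety $\Ch_s^{n'}$ contains the linear space of binary forms, so $\dim\IC[\Ch_s^{n'}]_D\geq\binom{n'+D}D$. The number of types in this space and their dimensions are at most $(Dn')^{O_s(1)}$. So for some irreducible $W\subseteq(\Sym^{n'}V)^{\otimes D}$, the equivariant maps $\Ch_s^{n'}\to W$ of degree $D$ form a space of dimension at least $\binom{n'+D}D/(Dn')^{O_s(1)}$. Tensor products of $D$ maps $\tilde g$ yield equivariant maps to $W^*$ of degree $jD$ whose values at $P_0^a$ span $W^*$. Apply Lemma~\ref{lem:transport} to the pairing $W\otimes W^*\to\IC$. This gives the claimed number of $G$-invariants of degree $(j+1)D$, and these are the highest weight vectors of type $\mu$.
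\end{proof}

\subsection*{Many boxes below the first row}
It remains to treat the case in which $q>n^{0.9}$ or $N>n^{1.4}$. Recall also that $N>n$. We obtain $\Xi:=\Xi_k(\la)\geq n^{0.3}$ for large $n$. Put $\eta=\eps/(20(m+1))$.

\emph{Case 1: $d\leq n^{1/2+\eta}$.} The first bound of Lemma~\ref{lem:pow}, together with \eqref{eq:P} and $\dim_k(\nu)\leq\prod_{i\geq3}\binom{\la_i+k}k$, gives
\[
\log p_\la(d,n,k)\leq k\,\big(\log\Xi+\eta\log n+O(1)\big).
\]
Let $D$ be the largest multiple of $L$ with $D\leq(1-\eps/2)\sqrt n$, and let $n'=\lfloor(1-\eps/2)n/2\rfloor$. Then $2n'\geq D^2$. The ratio $\vartheta=Dn'/(dn)$ satisfies $n^{-\eta}/4\leq\vartheta\leq(1-\eps/2)/2$.

Let $b_s$ be the number of boxes of $\la$ in columns of length $s$. Form $\mu$ from $\lfloor\vartheta b_s/L\rfloor$ bundles of each length $s$. Then add at most $m$ bundles of the length with the largest $b_s$, so that $|\mu|=Dn'$. We have $\mu_i=\vartheta\la_i+O(1)$, and $\la-2\mu$ is a partition with at least $\eps N/2-O(1)$ boxes below its first row. Lemma~\ref{lem:mono}, Corollary~\ref{cor:full} and \eqref{eq:xi} give
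\[
\log c_\la(d,n)\geq\log a_{2\mu}(D[2n'])\geq D\,\big(\log\Xi-m\eta\log n-O(1)\big).
\]
Since $D-k\geq\eps\sqrt n/3$, this exceeds the upper bound for $\log p_\la(d,n,k)$ by at least
\[
\big(0.1\,\eps-(m+1)\eta\big)\sqrt n\log n-O(\sqrt n)>0.
\]

\emph{Case 2: $d>n^{1/2+\eta}$.} If $d$ and $N$ are both at least $Ck^2$, then Proposition~\ref{pro:uniform} and Lemma~\ref{lem:pow} apply. Otherwise $N\leq Cn^2$, and the second bound of Lemma~\ref{lem:pow} gives $\log p_\la(d,n,k)=O(\sqrt n\log n)$. Let $D$ be a multiple of $L$ with $D=n^{(1+\eta)/2}+O(1)$. Then $D=o(d)$ and $D\leq n^{0.51}$. It suffices to show $\log c_\la(d,n)\geq D$.

Suppose first that $\la$ has at least $dn/2$ short columns. If $q>n^{0.9}$, choose $s\geq3$ such that $\la$ has at least $n^{0.9}/m^2$ columns of length $s$, and put $t=\lfloor n^{0.85}\rfloor$. Otherwise $\la$ has at least $n^{1.4}/2$ columns of length $s=2$, and we put $t=\lfloor n^{1.2}\rfloor$. Let $n'=\lfloor n/4\rfloor$, and let $\mu\vdash Dn'$ consist of $t$ columns of length $s$ and otherwise short columns. In the first situation $2\mu$ has at most $2n'$ boxes below its first row, and in the second it has two rows. So $c_{2\mu}(D,2n')=a_{2\mu}(D[2n'])$ by Corollary~\ref{cor:full}. Moreover $\Xi_D(\mu)$ is at least $t^2/D^3$ or $t/D^2$, respectively, and both exceed $n^{0.1}$. Lemma~\ref{lem:mono} and \eqref{eq:xi} give $\log c_\la(d,n)\geq D$.

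Otherwise, for some $s\geq2$ the columns of length $s$ contain at least $dn/(2m)$ boxes of $\la$. Apply Lemma~\ref{lem:rect} with a multiple $n'=n/2+O(1)$ of $J$. Its rectangle has $o(dn)$ boxes, so Lemma~\ref{lem:mono} applies and gives
\[
c_\la(d,n)\geq(n'/D)^D\,n^{-O(1)}\geq\mathrm e^D.
\]
This completes the proof of Proposition~\ref{pro:fixed}, and hence of Theorem~\ref{thm:main}.\qed

\end{document}
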